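\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fp}{Theorem (Frieze and Petti)}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Frieze--Petti Theorem\\ on Random Walk Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Insert $m\le(1-\e)dn$ items into $n$ bins of capacity $d$, each item having two random bins to choose from. Frieze and Petti proved that random walk insertion makes $O(\e^{-2})$ evictions in expectation when $\e^2d$ is a large enough multiple of $\log d$. We give a proof of about one page, which also lowers the bound to $e^{-\Omega(\e^2d)}$. It rests on one observation: every item stored in a connected component of full bins has its first choice in that component. Like the original, this proof breaks ties at random. A separate short argument, which counts paths backwards, covers every tie-breaking rule and gives the bound $1/\e+3$ whenever $\e^2d\ge25$.
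\end{abstract}

\section{Introduction}

There are $n$ bins of capacity $d$ and $m\le(1-\e)dn$ items. Item $i$ has an ordered pair $(p_i,q_i)$ of distinct bins, and these pairs are independent and uniform. The number $\e\in(0,1)$ is fixed, $d$ may depend on $n$, and logarithms are natural. ``W.h.p.'' means with probability tending to $1$ as $n\to\infty$.

A bin is \emph{full} if it holds $d$ items. \emph{Random walk insertion} treats the items in order. If $p_i$ or $q_i$ is not full, item $i$ goes to one that is not full. Otherwise it goes to a uniformly random one of the two. An item arriving at a full bin takes the place of a uniformly random resident, which is \emph{evicted} and goes to its other bin. This continues until an item arrives at a bin that is not full.

Let $r_i$ be the number of evictions made in inserting item $i$, and put
\[
 \rho_i=\E\bigl[r_i\mid (p_j,q_j)_{j<i}\bigr].
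\]
So, as in the proof in \cite{FP} and in \cite{BF}, the expectation is over the new item's bins and the algorithm's random choices, while ``w.h.p.'' refers to the bins of the earlier items.

\begin{fp}
There is an absolute constant $M$ such that, if $\e^2d\ge M(\log(4d)+1)$, then w.h.p.\ $\rho_i\le4M/\e^2$ for all $i\le m$.
\end{fp}

\paragraph{Previous work.}
Dietzfelbinger and Weidling \cite{DW} proved constant expected time for breadth-first insertion with $d=O(\log(1/\e))$, and asked for an analysis of the random walk. The theorem above is from \cite{FP}, which takes $M=96$. I know of no other proof of it and no stronger result for this algorithm. Bell and Kuszmaul \cite{BK} reach much higher loads with a different eviction rule, which favours items that have never been evicted (I rely on the account in \cite{Liu}). For bins of capacity one and at least three choices, constant bounds for the random walk are proved in \cite{FJ,W,BF}.

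The proof in \cite{FP} couples the table to a second random digraph. It encloses the full bins in the two-neighbour bootstrap closure of a set of seeds, shows that half of each component consists of seeds, and counts trees with marked seeds. It then shows that each component has at most one cycle and analyses the walk around that cycle.

\paragraph{Ties.}
A \emph{tie} occurs when neither $p_i$ nor $q_i$ is full. The pseudocode in \cite{FP} breaks ties ``arbitrarily''. The proof (Section~2 there) gives each item a uniformly random preferred bin and breaks ties in its favour. By symmetry we may name the preferred bin $p_i$, and we call it the item's \emph{first choice}. We prove the theorem under both readings.

\paragraph{What is new.}
The main contribution is the proof of the following statement.

\begin{theorem}\label{one}
Break ties in favour of the first choice, as in the proof in \cite{FP}. If $\e^2d\ge15(\log(4d)+1)$, then w.h.p.\ $\rho_i\le e^{-2\e^2d/15}<1$ for all $i\le m$.
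\end{theorem}

From \cite{FP} we keep the idea of bounding components by a union bound over spanning trees. The second digraph, the bootstrap closure, the seeds and their structure lemma are all replaced by the three-line Lemma~\ref{crowded}. We need no analysis of cycles, because large components are so rare that the walk may take exponential time to leave them. The proof also gives high-probability component counts, where \cite{FP} uses expected counts, and it allows for the table changing during the walk.

The second result covers the literal pseudocode, which the proof in \cite{FP} does not treat. It also removes the logarithm from the hypothesis.

\begin{theorem}\label{two}
Break ties by any rule that does not see future items. If $\e^2d\ge25$, then w.h.p.\ $\rho_i\le1/\e+3$ for all $i\le m$.
\end{theorem}

For its tie-breaking rules, each theorem implies the Frieze--Petti theorem with $M=96$. The two proofs are independent of each other.

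\paragraph{Conventions.}
Let $G$ be the multigraph on the bins with an edge $p_iq_i$ for each of the $m$ items. In each proof we fix a $G$ with certain properties that hold w.h.p. We then bound the expected cost of inserting an \emph{extra} item $x$, with fresh random bins $(p,q)$, into any table that the algorithm can build from the first $i-1$ items. This bounds $\rho_i$, since $(p_i,q_i)$ is independent of that table. Every pair $(p,q)$ has positive probability, so it also shows inductively that all insertions terminate almost surely.

We use the following form of the Chernoff--Hoeffding bound \cite{H}. If $Y$ is a sum of independent $[0,1]$-valued variables and $\E Y\le\mu<z$, then
\begin{equation}\label{chernoff}
 \Pr(Y\ge z)\le\exp\bigl(-(z-\mu)^2/(2z)\bigr).
\end{equation}

\section{The short proof: Theorem \ref{one}}

Put $\beta=e^{-\e^2d/15}$. The hypothesis says that $4ed\le1/\beta$, and it implies $d\ge\e d\ge15$. Call a set $C$ of bins \emph{crowded} if $G[C]$ is connected and at least $d|C|$ items have their first choice in $C$. A \emph{cluster} of a table is a component of the subgraph of $G$ induced by the full bins.

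\begin{lemma}\label{crowded}
Every cluster is crowded.
\end{lemma}

\begin{proof}
An item $j$ enters $q_j$ only when $p_j$ is full, and full bins stay full. So if $j$ is stored in a cluster $C$, then $p_j$ is either the bin holding $j$ or a full neighbour of that bin. Either way $p_j\in C$. There are $d|C|$ such items.
\end{proof}

\begin{lemma}\label{few}
W.h.p.\ $G$ has the following properties.
\begin{enumerate}
\item[(a)] For every $k\ge1$, every family of disjoint crowded $k$-sets has fewer than $n\beta^{2k}$ members.
\item[(b)] For $1\le k\le2\log n$, no set of $k$ bins spans $(d-1)k$ or more edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j=\lceil n\beta^{2k}\rceil$. Choose $j$ disjoint $k$-sets, a spanning tree on each, and distinct items for the tree edges. Each chosen item falls on its edge with probability $1/\binom n2$. If all the sets are crowded, the other items supply at least $(d-1)jk$ first choices in their union, against a mean of at most $(1-\e)djk$. By \eqref{chernoff}, this independent event has probability at most
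\[
 e^{-(\e d-1)^2jk/(2d)}\le e^{-\e^2djk/3}=\beta^{5jk}.
\]
There are $k^{k-2}$ trees on a $k$-set. Since $\binom nk k^{k-2}\le(en)^k$ and $m/\binom n2\le4d/n$, the probability that $j$ disjoint crowded $k$-sets exist is at most
\[
 \frac1{j!}\Bigl((en)^k(4d/n)^{k-1}\beta^{5k}\Bigr)^j
 \le\frac{(n\beta^{4k})^j}{j!}
 \le\Bigl(\frac{en\beta^{4k}}{j}\Bigr)^j\le\beta^{kj}.
\]
Sum over $k\le n$. If $\beta^k\ge n^{-1/4}$, then $j\ge\sqrt n$ and the term is at most $e^{-\sqrt n}$. The other terms are at most $\beta^k$, so they total at most $2n^{-1/4}$.

(b) For large $n$, the probability that such a $k$-set exists is at most
\[
 \binom nk\binom m{(d-1)k}\Bigl(\frac kn\Bigr)^{2(d-1)k}
 \le\Bigl(\frac{en}k\Bigr)^k\Bigl(\frac{2ek}n\Bigr)^{(d-1)k}
 \le\Bigl(\frac{4e^3k}n\Bigr)^k .
\]
The sum over $1\le k\le2\log n$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Fix $G$ as in Lemma~\ref{few}. By Lemma~\ref{crowded} and (a), there are fewer than $n\beta^{2k}$ clusters of size $k$. In particular, none is larger than $\log n$.

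The extra item causes no eviction unless $p$ and $q$ are both full. Suppose they are, and that their clusters (possibly the same one) have sizes $k$ and $l$. Put $s=k+l$. Until it ends, the walk stays in the union $U$ of these clusters.

At any moment of the walk, direct each stored item from the bin holding it to its other bin. Let $W$ be the set of bins reachable from the current bin. If all of $W$ were full, then $W\subseteq U$, and the $d|W|$ items stored in $W$ would have both their bins in $W$. At most one of them is $x$, so this contradicts (b).

Hence some directed path leads to a bin that is not full. A shortest one has at most $s$ edges and repeats no bin, so the walk follows it with probability at least $d^{-s}$. This holds at every moment, so the expected number of evictions is at most $sd^s\le(2d)^{k+l}$.

Each pair $(p,q)$ has probability at most $2/n^2$, and at most $kn\beta^{2k}$ bins lie in clusters of size $k$. Using $k\le2^k$ and $4d\beta\le1/e$, we get
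\[
 \rho_i\le2\Bigl(\sum_{k\ge1}k\beta^{2k}(2d)^k\Bigr)^2
 \le2\Bigl(\sum_{k\ge1}(\beta/e)^k\Bigr)^2
 \le\frac{2\beta^2}{(e-1)^2}\le\beta^2.\qedhere
\]
\end{proof}

\section{Arbitrary tie-breaking: Theorem \ref{two}}

For other rules Lemma~\ref{crowded} is not available, and we use a different observation. A typical bin has degree at most about $2(1-\e)d$. If it is full, then $d$ edges lead out of it, so only about $(1-2\e)d$ can lead in. We therefore count the possible walks backwards.

Weighted path counting is a standard tool for random walks on oriented graphs; see \cite{DNS}. Falling back on a worst-case polylogarithmic bound after a rare event is a device also used in \cite{BF}.

The hypothesis gives $d\ge25$ and $\e d\ge5\sqrt d$. Put $L=\lceil\log n\rceil$ and $T=\lfloor2\e^{-1}\log n\rfloor$. A \emph{path} $P$ of length $|P|=t$ is a sequence of distinct bins $v_0,\dots,v_t$, together with edges of $G$ joining consecutive bins. Its \emph{weight} is $d^{-t}$. A \emph{chord} of $P$ is any other edge of $G$ with both ends on $P$, and $c(P)$ is the number of chords. Put $a(v)=\deg_G(v)-d+1$, and call $P$ \emph{heavy} if
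\[
 a(v_1)+\dots+a(v_t)>(1-\e)dt.
\]

\begin{lemma}\label{paths}
W.h.p.\ $G$ has the following properties.
\begin{enumerate}
\item[(a)] For every $t$, the total weight $H_t$ of the heavy paths of length $t$ is at most $n2^{-t}$.
\item[(b)] $\sum_{|P|<L}c(P)\,d^{-|P|-1}\le n^{3/4}$.
\item[(c)] Every path of length at most $T$ has fewer than $d/2$ chords.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of paths of length $t$ is at most $n(n-1)^t\bigl(m/\binom n2\bigr)^t\le n(2d)^t$. Given that specified items form a specified path, the other items remain independent and uniform.

(a) We have $H_0=0$, so let $t\ge1$. Given a path, let $Y$ be half the number of endpoints that the other items have in $\{v_1,\dots,v_t\}$. Then $\E Y\le(1-\e)dt$. The path's own edges add at most $2t$ to the degree sum, so heaviness forces $Y>(1-\e)dt+(\e d-3)t/2$. By \eqref{chernoff} and $\e d-3\ge4\sqrt d$,
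\begin{equation}\label{mean}
 \E H_t\le n2^te^{-(\e d-3)^2t/(8d)}\le n3^{-t}.
\end{equation}
Thus $\Pr(H_t>n2^{-t})\le(2/3)^t$. By dominated convergence, it suffices to show that this probability tends to $0$ for each fixed $t$. Passing to subsequences, we may assume that $d\to\infty$ or that $d$ is constant. In the first case \eqref{mean} gives $\E H_t=o(n)$, which is enough.

For constant $d$ we use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. It says that a function $f$ of independent variables has $\operatorname{Var}f\le\frac12\sum_j\E(f-f^{(j)})^2$, where $f^{(j)}$ is obtained by resampling the $j$th variable. Resampling one item affects only paths through its old or new bins. So it changes $H_t$ by at most $4(t+1)(\Delta+1)^t$, where $\Delta$ is the maximum degree of $G$. Each degree is binomial with bounded mean, so
\[
 \E(\Delta+1)^{2t}\le\Bigl(\sum_v\E(\deg_G(v)+1)^{4t}\Bigr)^{1/2}=O(\sqrt n).
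\]
Hence $\operatorname{Var}H_t=O(n^{3/2})$, and Chebyshev's inequality with \eqref{mean} proves (a).

(b) A given path of length less than $L$ has at most $dn(L/n)^2$ chords in expectation. So the sum has mean at most $\sum_{t<L}2^tL^2\le2^LL^2=o(n^{3/4})$. Apply Markov's inequality.

(c) Since $1/\e\le\sqrt d/5$ and $\log(2d)\le\sqrt d$, we have $(2d)^T\le n^{2d/5}$. With $h=\lceil d/2\rceil$, the expected number of offending paths is at most
\[
 2n(2d)^T\binom mh\Bigl(\frac{T+1}n\Bigr)^{2h}
 \le2n^{1+2d/5}\Bigl(\frac{2e(T+1)^2}n\Bigr)^{d/2}
 =2n^{1-(1/10-o(1))d}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $G$ as in Lemma~\ref{paths}. A \emph{state} is any legal placement of some items of $G$ and possibly of $x$, together with one homeless item arriving at a bin $v_0$. Let $R$ be the number of evictions from this state on, and let $v_0,v_1,\dots$ be the bins visited. In the starting state, direct each stored item other than $x$ from the bin holding it to its other bin. A \emph{route} is a directed path all of whose bins are full. The walk follows a given route from $v_0$ with probability equal to its weight.

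\medskip\noindent\emph{Step 1: count routes backwards.}
A full bin $v$ holds at least $d-1$ items of $G$, so its in-degree is at most $a(v)$. Start at a uniform bin and take $t$ steps backwards along uniformly chosen incoming edges, stopping if there are none. By the AM--GM inequality, this traces each non-heavy route of length $t$ with probability at least $n^{-1}((1-\e)d)^{-t}$. So there are at most $n((1-\e)d)^t$ such routes. Together with (a), this gives
\begin{equation}\label{routes}
 \text{total weight of the routes of length $t$}\ \le\ n\bigl((1-\e)^t+2^{-t}\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: $\E R\le3T$ from every state.}
Call an eviction an \emph{accident} if it evicts $x$ or leads to a bin already visited. If $R>t$, then the first $t$ evictions either follow a route or include an accident.

If the first $t$ evictions follow a route, let $A_t$ be the number of residents of $v_t$ whose eviction would be an accident. Otherwise let $A_t=0$. Eviction $t+1$ is the first accident with probability $\E A_t/d$. The items counted by $A_0,\dots,A_{T-1}$ are distinct, and all except $x$ are chords of a single route of length less than $T$. So $\sum_{t<T}A_t\le d/2+1$ by (c). With \eqref{routes}, for large $n$,
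\[
 \Pr(R>T)\le\tfrac12+\tfrac1d+n\bigl((1-\e)^T+2^{-T}\bigr)\le0.54+o(1)\le\tfrac23 .
\]
This holds in every state, so restarting the argument every $T$ evictions gives $\E R\le3T$.

\medskip\noindent\emph{Step 3: insert $x$.}
Send $x$ to a uniformly random one of $p,q$ even if one of them is not full. This can only increase the cost of this insertion, and it makes $v_0$ uniform. Now $x$ cannot be evicted before the walk returns to $v_0$, so the first accident must use a chord of the route followed so far. By (b), the first $L$ evictions include an accident with probability at most $n^{-1/4}$. Hence \eqref{routes} gives
\[
 \Pr(R>t)\le(1-\e)^t+2^{-t}+n^{-1/4}\qquad(t\le L).
\]
Applying Step 2 to the state after $L$ evictions, we conclude that
\[
 \E R\le\sum_{t<L}\Pr(R>t)+3T\Pr(R>L)\le\frac1\e+2+o(1),
\]
uniformly over all tables. So $\rho_i\le1/\e+3$ for all $i$ when $n$ is large.
\end{proof}

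\begin{thebibliography}{99}
\bibitem{BF} T. Bell and A. Frieze, $O(1)$ expected insertion for random walk $d$-ary cuckoo hashing up to the load threshold, arXiv:2401.14394; preliminary version in FOCS 2024.
\bibitem{BK} T. Bell and W. Kuszmaul, Fast insertion for bucketized cuckoo hashing, 2026.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{DW} M. Dietzfelbinger and C. Weidling, Balanced allocation and dictionaries with tightly packed constant size bins, \emph{Theoretical Computer Science} 380 (2007), 47--68.
\bibitem{DNS} G. Marques Domingues, M. H. Nguyen and S. Solomon, Dynamic edge orientation via random walks: from trees to outerplanar graphs and beyond, arXiv:2608.24776.
\bibitem{FJ} A. Frieze and T. Johansson, On the insertion time of random walk cuckoo hashing, SODA 2017; arXiv:1602.04652.
\bibitem{FP} A. Frieze and S. Petti, Balanced allocation through random walk, arXiv:1708.04945.
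\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{Journal of the American Statistical Association} 58 (1963), 13--30.
\bibitem{Liu} M. Liu, Fresh-priority eviction for cuckoo filters: exploiting latent randomness under XOR hashing, arXiv:2611.01599.
\bibitem{W} S. Walzer, Insertion time of random walk cuckoo hashing below the peeling threshold, arXiv:2202.05546.
\end{thebibliography}

\end{document}
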